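\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\T}{\Theta}
\newcommand{\G}{\Gamma}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
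\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic Torelli for the primal cohomology]{A generic Torelli theorem for the primal cohomology of theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The primal cohomology $\bK$ of a smooth theta divisor is the part of its middle cohomology that does not come from the ambient abelian variety. We prove that, for every $g\geq5$, a general principally polarized abelian variety of dimension $g$ is determined by the polarized integral Hodge structure $\bK$. For $g\geq7$, a very general one is determined up to isomorphism by the rational Hodge structure $\bK_\bQ$ alone. The latter statement is false for $g=4$.
\end{abstract}

\maketitle

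\tableofcontents

\section*{Introduction}

Let $(A,\T)$ be a complex principally polarized abelian variety (ppav) of dimension $g\geq4$, and suppose that $j:\T\hookrightarrow A$ is smooth. The rational cohomology of $\T$ is the sum of the classes restricted from $A$ and of the primal cohomology
\[
\bK=\bK(A):=\Ker\left(j_*:H^{g-1}(\T,\bZ)\lra H^{g+1}(A,\bZ)\right).
\]
This Hodge structure is polarized by the cup product. Its rank is $g!-\frac{1}{g+1}\binom{2g}{g}$ and its level is $g-3$ (see \cite{IW15}).

In dimension $4$ it is well understood. Donagi \cite{Don92} showed that $\cA_4$ is birational to the moduli space of cubic threefolds with an even point of order $2$ on the intermediate Jacobian. Izadi and van Straten \cite{IS95} identified $\bK_\bQ$ with the third cohomology of the cubic. In dimension $5$, Izadi, Tam\'as and Wang \cite{ITW17} proved the general Hodge conjecture for $\bK_\bQ$ when $A$ is general. Izadi and Wang \cite{IW} then showed that, for very general $A$, it is the sum of a $6$-dimensional space of Hodge classes and a simple Hodge structure of dimension $72$. All of these results use Prym varieties, which fill only a proper subvariety of $\cA_g$ when $g\geq6$.

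We study how much of $A$ is remembered by $\bK$, in all dimensions. The answer is the following.

\begin{theorem}\label{thmmain}
Let $A$ and $A'$ be ppav of dimension $g\geq5$ with smooth theta divisors.
\begin{enumerate}
\item If $A$ lies outside a certain proper Zariski closed subset of $\cA_g$ and there is a Hodge isometry $\bK(A)\cong\bK(A')$, then $A\cong A'$ as ppav.
\item If $g\geq7$, if $A$ is very general, and if $\bK_\bQ(A)\cong\bK_\bQ(A')$ as rational Hodge structures, then $A\cong A'$ as ppav.
\end{enumerate}
\end{theorem}

Thus the period map of $\bK$ has degree one onto its image. We also show that its differential is injective at every smooth theta divisor (Proposition \ref{propinf}). In (2) no polarization is given on $\bK_\bQ$, and the conclusion is an isomorphism, whereas $H^1(A,\bQ)$ determines only the isogeny class of $A$. Statement (2) fails for $g=4$, since $\bK_\bQ$ then forgets the point of order $2$. We do not know whether it holds for $g=5,6$. The general Hodge conjecture for $\bK$ in dimension $g\geq6$ is not addressed here.

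For projective hypersurfaces, generic Torelli theorems are proved by recovering the Jacobian ring from the infinitesimal variation of Hodge structure. This method is due to Carlson and Griffiths \cite{CG80} and Donagi \cite{Don83}; see \cite{Voi22} for rational coefficients and further degrees, and \cite[Appendix A]{LZ} for recent progress. It relies on the tangent space to moduli generating much of that ring. For theta divisors the tangent space has dimension $\binom{g+1}{2}$, while the first two nonzero Hodge numbers of $\bK$ grow like $2^g$ and $3^g$.

We work instead at the boundary of $\cA_g$, in the tradition of the proof by Friedman and Smith \cite{FS82} of generic Torelli for Prym varieties. Such an argument must exclude that some other, possibly very singular, degeneration has the same limit Hodge structure as the chosen one. We do this without classifying degenerations. Let $\Delta$ be the divisor of rank one degenerations. We show that a divisor with the same limits, on any birational model of $\cA_g$, dominates $\Delta$. For $g\geq7$ the variety $\Delta$ is not uniruled, and exceptional divisors are ruled by Abhyankar's lemma. So no exceptional divisor can have these limits. This use of ruledness follows the idea of Matsusaka and Mumford \cite{MM64}. For $g=5,6$ the lattice $\bK$ allows us to pass to level $2$, where the boundary is again not uniruled.

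The paper is organized as follows. In Section \ref{secdiff} we study the differential of the period map and derive a differential equation for the periods. A general point of $\Delta$ is a ppav $(B,\Xi)$ of dimension $g-1$ with a point $\pm b\in B$. In Section \ref{secW} we prove that $(B,\Xi)$ is determined by the variation of Hodge structure $\bW$ on the vanishing cohomology of the intersections $\Xi\cap\Xi_b$. This variation was introduced by Kr\"amer and Weissauer \cite{KW}. In Section \ref{seclimit} we describe the limit of $\bK$ along $\Delta$ in terms of $\bK(B)$ and $\bW$, as was done for $g=5$ in \cite[Section 5]{IW}, and we compute a first order correction to it. In Section \ref{seclocal} we show that a correspondence of $\cA_g$ preserving both $\bK$ and $\Delta$ is the identity. In Section \ref{secglobal} we show that $\Delta$ is automatically preserved, and we deduce Theorem \ref{thmmain}.

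\section{The differential of the period map}\label{secdiff}

\subsection{Residues}\label{subsecres}
Write $A=V/\Lambda$ with $V=\bC^g$ and period matrix $\tau$. Let $\theta$ be Riemann's theta function and put $\ell:=\log\theta$. Subscripts on $\ell$ and $\theta$ denote derivatives along vectors of $V$, and $dz$ is the standard volume form on $V$.

Put $U:=A\setminus\T$. We use the following facts from \cite[Section 1]{IW15}. The residue identifies $\bK_\bC$ with the cokernel of $H^g(A,\bC)\ra H^g(U,\bC)$. For a regular function $f$ on $U$, let $[f]\in\bK_\bC$ be the class of $f\,dz$. Then $F^{g-k}\bK$ consists of the classes of the functions with a pole of order $\leq k$ along $\T$. The smallest nonzero step of the filtration is
\[
F=F(A):=\bK^{g-2,1},\qquad \dim F=2^g-1-\tbinom{g+1}{2}.
\]
The classes of even functions form an eigenspace for $-1$, which we call the even part of $\bK$. It contains $F$.

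We have $[\partial_vf]=0$ for all $f$. We also have $[\ell_{vw}]=0$: the function $\ell_v$ becomes periodic after subtracting a real linear function, so $\ell_{vw}dz$ is cohomologous to a constant form. The functions $1$ and $\ell_{ij}$, $i\leq j$, are linearly independent, because $\theta^2\ell_{ij}=-\theta_i\theta_j$ on $\T$ and the Gauss map is dominant. Hence they span the kernel of $H^0(\cO_A(2\T))\ra F$.

For $a\in V$ consider the second order theta function
\[
s_a(z):=\theta(a+z)\theta(a-z).
\]
Its derivatives with respect to $a$ at $a=0$ (Hirota's bilinear derivatives) are
\begin{equation}\label{eqhirota}
\partial_v^2s_0=2\theta^2\ell_{vv},\qquad \partial_v^4s_0=2\theta^2(\ell_{vvvv}+6\ell_{vv}^2).
\end{equation}
We therefore have a linear map
\[
P=P_A:S^4V\lra F,\qquad P(v^4):=[\ell_{vv}^2].
\]

\begin{lemma}\label{lemgeneral}
Let $A$ be general of dimension $g\geq4$.
\begin{enumerate}
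\item For general $a$, the function $s_a$ and its partial derivatives of orders $1$ and $2$ with respect to $a$ are linearly independent.
\item The map $P$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
By the addition formula, $s_a(z)=\sum_\nu\vartheta_\nu(a)\vartheta_\nu(z)$, where $\nu$ runs through $\{0,1\}^g$ and the functions
\[
\vartheta_\nu(a):=\sum_{n\equiv\nu\ (2)}\exp\left(\tfrac{\pi i}{2}\,{}^tn\tau n+2\pi i\,n\cdot a\right)
\]
are linearly independent. In view of \eqref{eqhirota}, both assertions follow from the linear independence of certain derivatives of the vector $(\vartheta_\nu)$. This can be checked in a limit.

Let $\tau$ be $it$ times the quadratic form $\sum_{0\leq i<j\leq g}(n_i-n_j)^2$, where $n_0=0$. The minimal vectors of this form in the class of $\nu$ modulo $2$ are $\pm\nu$. So, as $t\ra\infty$ and after rescaling, $\vartheta_\nu$ tends to $\cosh(\nu\cdot x)$ with $x=2\pi ia$.

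For (1), take $x=(s,\ldots,s)$ with $s$ general. Suppose that an operator $Q(\partial)+l(\partial)+c$, with $Q$ quadratic and $l$ linear, kills all the $\cosh(\nu\cdot x)$ at this point. Then $c=0$ and
\[
Q(\nu)=-l(\nu)\tanh(|\nu|s),\qquad|\nu|:=\textstyle\sum\nu_i.
\]
Take the alternating sum over the $\nu$ supported in a set $\{i,j,k\}$ of three indices. We obtain
\[
(l_i+l_j+l_k)(\tanh s-2\tanh2s+\tanh3s)=0.
\]
Since $g\geq4$, this gives $l=0$, and then $Q=0$.

For (2), take $v=(1,\ldots,1)$ and note that $1$, the $\nu_i\nu_j$ with $i\leq j$, and $|\nu|^4$ are linearly independent functions on $\{0,1\}^g$.
\end{proof}

\subsection{A differential equation}
We identify $S^2V$ with the space of constant vector fields on Siegel space, in such a way that the field $\delta_a$ attached to $a^2$ satisfies the heat equation $\delta_a\theta=\theta_{aa}$. Let $\nabla$ be the Gauss--Manin connection.

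\begin{lemma}\label{lemGM}
For all $v,w\in V$,
\[
\nabla_{w^2}P(v^4)=3\nabla_{v^2}P(v^2w^2)-2\nabla_{vw}P(v^3w).
\]
\end{lemma}

\begin{proof}
Translation by $\tau m$, for $m\in\bZ^g$, changes both $\delta_a$ and $2\ell_a\partial_a$ by the same multiple of $(m\cdot a)\partial_a$. So $\delta_a-2\ell_a\partial_a$ is a holomorphic lift of $\delta_a$ to the family of the $U$, and
\[
\nabla_{a^2}[f]=[\delta_af-2\partial_a(\ell_af)].
\]
Since $\delta_a\ell=\ell_{aa}+\ell_a^2$, we find
\[
\nabla_{a^2}P(v^4)=[2\ell_{vv}\ell_{aavv}+4\ell_{vv}\ell_{av}^2-2\ell_{aa}\ell_{vv}^2].
\]
Differentiate this in the direction $w$ with respect to $a$, or with respect to $v$, and then put $a=v$. Using $[\ell_{vw}\ell_{vvvv}]=[\ell_{vv}\ell_{vvvw}]$, we obtain
\[
\nabla_{vw}P(v^4)=2[\ell_{vv}\ell_{vvvw}+\ell_{vv}^2\ell_{vw}]=\nabla_{v^2}P(v^3w).
\]
The lemma is the derivative of this identity with respect to $v$ in the direction $w$.
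\end{proof}

\subsection{Injectivity of the differential}

\begin{proposition}\label{propinf}
If $g\geq5$ and $\T$ is smooth, the Kodaira--Spencer map $S^2V\ra\Hom(\bK^{g-2,1},\bK^{g-3,2})$ is injective.
\end{proposition}

\begin{proof}
Put $L:=\cO_\T(\T)=\omega_\T$, and let $\varepsilon\in H^1(T_\T\otimes L^{-1})$ be the class of the sequence
\[
0\lra T_\T\lra V\otimes\cO_\T\lra L\lra0.
\]
By Serre duality, the Gysin map on $H^{g-2,1}(\T)=H^1(T_\T\otimes L)$ factors through $H^1(V\otimes L)$. Hence $s\varepsilon\in\bK^{g-2,1}$ for all $s\in H^0(L^2)$. Let $\xi\in H^1(T_\T)$ be the class of a symmetric matrix $(\xi_{ij})$ in the kernel. Then $\xi\cdot s\varepsilon=0$ for all $s$, the product being taken in the cohomology of $\bigwedge^\bullet T_\T$.

Let $\alpha\in\Pic^0A$ be general. We have $H^i(L^m\otimes\alpha)=0$ for $i,m\geq1$. The exterior powers of the above sequence then show that
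\[
\varepsilon^{g-2}:H^0(L^{g-1}\otimes\alpha)\lra H^{g-2}(\textstyle\bigwedge^{g-2}T_\T\otimes L\otimes\alpha)=H^{g-2}(\Omega^1_\T\otimes\alpha)
\]
is surjective. Since $g-3\geq2$, the map
\[
H^0(L^2)\otimes H^0(L^{g-3}\otimes\alpha)\lra H^0(L^{g-1}\otimes\alpha)
\]
is also surjective, because the corresponding map on $A$ is \cite[Sections 7.2, 7.3]{BL04}. So $\xi$ kills $H^{g-2}(\Omega^1_\T\otimes\alpha)$. By Serre duality it kills $H^0(L\otimes\alpha^{-1})$.

The latter space is spanned by $\theta(z-a)$ for a general $a\in A$. Let $Y\subset\T$ be the zero locus of this section. Then $\xi$ is the coboundary of an element of
\[
H^0(T_\T(Y)|_Y)\subset V\otimes H^0(\cO_Y(Y)).
\]
The coboundary $H^0(\cO_Y(Y))\ra H^1(\cO_\T)\cong V$ is an isomorphism which, up to a constant, sends $\theta_v(z-a)$ to $v$. The image of $\xi$ in $V\otimes H^1(\cO_\T)$ is $(\xi_{ij})$. Therefore the vector field $\sum\xi_{ij}\theta_j(z-a)\partial_i$ is tangent to $\T$ along $Y$. As $a$ is general, we get $\sum\xi_{ij}\theta_i(x)\theta_j(y)=0$ for all $x,y\in\T$. Hence $\xi=0$.
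\end{proof}

\begin{remark}\label{rkfour}
At a general point of $\cA_4$, the variation $\bK_\bQ$ is locally that of the Kuranishi family of a cubic threefold, by \cite{Don92} and \cite{IS95}. The pairing $S^2V\otimes\bK^{2,1}\ra\bK^{1,2}$ is then the multiplication $R^3\otimes R^1\ra R^4$ in the Jacobian ring of the cubic. By Macaulay's theorem it has no kernel in either variable.
\end{remark}

\section{Intersections of two translates of the theta divisor}\label{secW}

In this section $(B,\Xi)$ is a ppav of dimension $h\geq4$, with $\Xi$ smooth and symmetric. We use for $B$ the notation $V$, $\theta$, $s_a$, $dz$ of Section \ref{secdiff}.

\subsection{The variation $\bW$}
Let $\Sigma:\Xi\times\Xi\ra B$ be the sum map, and let $B^\circ$ be the open set over which it is smooth. For $b\in B^\circ$, the fiber $Y=Y_b\cong\Xi\cap\Xi_b$ is a complete intersection of dimension $h-2$ in $B$. The spaces
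\[
\bW_b:=\Ker\left(H^{h-2}(Y,\bQ)\lra H^{h+2}(B,\bQ)\right)
\]
form a variation of Hodge structure $\bW$ on $B^\circ$, and $H^{h-2}(Y)=H^{h-2}(B)\oplus\bW_b$. Put $G:=\bW^{h-2,0}$. We identify $\omega_Y$ with $\omega_{\Xi\times\Xi}|_Y$ by means of $\Sigma^*dz$.

Write $b=2a$, and write the points of $Y$ as $(a+z,a-z)$. In the variable $z$ we have the Koszul resolution
\[
0\lra\cO_B\lra\cO_B(\Xi_a)\oplus\cO_B(\Xi_{-a})\lra\cO_B(2\Xi)\lra\omega_Y\lra0.
\]
It shows that $H^0(\cO_B(2\Xi))\ra H^0(\omega_Y)$ has a kernel of dimension $h+1$ and a cokernel of dimension $\binom h2$.

The exchange $\iota$ of the two factors of $\Xi\times\Xi$ acts on $Y$ by $z\mapsto-z$. It acts on $H^{h-2,0}(B)$ by $(-1)^h$. It acts on the image of $H^0(\cO_B(2\Xi))$ by $(-1)^{h-1}$, because second order theta functions are even and exchanging two $(h-1)$-forms gives this sign. Counting dimensions, these two subspaces are the eigenspaces of $\iota$ in $H^0(\omega_Y)$. Hence $G_b$ is the image of $H^0(\cO_B(2\Xi))$, and it is the $(-1)^{h-1}$-eigenspace.

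For $v\in V$ put $\eta_v:=(v\lrcorner\,dz)|_\Xi\in H^0(\omega_\Xi)$. Define
\[
\Pi:S^2V\lra G_b
\]
by letting $\Pi(vw)$ be the component of $(\eta_v\boxtimes\eta_w)|_Y$ in $G_b$. Equivalently, $\Pi(vw)=\frac12\partial_v\partial_ws_a|_Y$. The function $s_a$ and its first derivatives vanish on $Y$. By Lemma \ref{lemgeneral}, the map $\Pi$ is therefore injective for general $B$ and $b$.

\begin{lemma}\label{lemsym}
The expression $\nabla_u\Pi(vw)$ is symmetric in $u,v,w\in V$.
\end{lemma}

\begin{proof}
Consider the closed form $\beta:=(u\lrcorner\,v\lrcorner\,dz)|_\Xi\boxtimes\eta_w$ on $\Xi\times\Xi$. For $\alpha\in V^*$ we have
\[
\Sigma^*\alpha\wedge\beta=(\alpha(u)\eta_v-\alpha(v)\eta_u)\boxtimes\eta_w.
\]
Let $\gamma$ be a locally constant family of $(h-2)$-cycles in the fibers, and put $I_{vw}:=\int_\gamma(\eta_v\boxtimes\eta_w)|_Y$. Up to sign, the integral of $\beta$ along $\gamma$ is the form
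\[
I_{vw}\,(u\lrcorner\,dz)-I_{uw}\,(v\lrcorner\,dz)
\]
on the base. It is closed, so $\partial_uI_{vw}=\partial_vI_{uw}$. The lemma follows by projecting to $\bW$.
\end{proof}

\begin{lemma}\label{lemkernel}
Let $\kappa:V\otimes G_b\ra\bW_b^{h-3,1}$ be the Kodaira--Spencer map. If $\Pi$ is injective at $b$, then $1\otimes\Pi$ induces an isomorphism
\[
\Ker(V\otimes S^2V\ra S^3V)\stackrel{\cong}{\lra}\Ker\kappa.
\]
In particular, $\kappa(v\otimes f)\neq0$ when $v\neq0$ and $f\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemsym} the left side injects into $\Ker\kappa$. Its dimension is $h\binom h2-\binom h3$, so it suffices to compute $\dim\Ker\kappa$.

Let $T_1$ and $T_2$ be the two pull-backs of $T_\Xi$ to $Y$. The normal sequence of $Y$ in $\Xi\times\Xi$, twisted by $\omega_Y$, gives the $\iota$-equivariant exact sequence
\[
0\ra H^0(\Omega_Y^{h-3})\ra\bigoplus_{i=1,2}H^0(T_i\otimes\omega_Y)\ra V\otimes H^0(\omega_Y)\ra H^1(\Omega_Y^{h-3}).
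\]
Here $\iota$ acts trivially on $V$. The last map is zero on $V\otimes H^{h-2,0}(B)$ and is $\kappa$ on $V\otimes G_b$. By the Lefschetz theorem, the first term is $H^{h-3,0}(B)$, which has dimension $\binom h3$ and eigenvalue $(-1)^{h-1}$. So the two eigenspaces in the second term have dimensions
\[
h\tbinom h2\qquad\text{and}\qquad\tbinom h3+\dim\Ker\kappa.
\]
These are equal, since $\iota$ exchanges the two summands.
\end{proof}

\begin{lemma}\label{lemspan}
Let $\Omega\subset B^\circ$ be a ball. A flat subspace of $\bW_\bC|_\Omega$ which contains all the values of $\Pi$ on $\Omega$ contains $G|_\Omega$.
\end{lemma}

\begin{proof}
By \cite[1.13]{Del87}, $\bW_\bC$ is an orthogonal sum of complex variations $\bS_i$ with irreducible monodromy. Write $G=\bigoplus G_i$ accordingly.

Let $\alpha\in\Pic^0B$ be nontrivial. Square integrable holomorphic forms of top degree extend across analytic subsets. So the square integrable holomorphic sections of $G\otimes\alpha$ on $B^\circ$ form a subspace of
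\[
H^0(\omega_{\Xi\times\Xi}\otimes\Sigma^*\alpha)=H^0(\omega_\Xi\otimes\alpha)^{\otimes2}.
\]
This is a line, spanned by $\theta(x+c)\theta(y+c)$ for the point $c\neq0$ corresponding to $\alpha$. The generator restricts to $s_{a+c}$ on $Y$, so it is a section of $G\otimes\alpha$. Its components in the $G_i\otimes\alpha$ are again square integrable, hence only one of them is nonzero. By continuity and irreducibility in $c$, one index $i$ works for all $c$. The $s_{a+c}$ span $H^0(\cO_B(2\Xi))$, so $G=G_i$.

The flat span of the values of $\Pi$ on $\Omega$ is thus a nonzero subspace of $\bS_i$. By analytic continuation it is invariant under monodromy. So it equals $\bS_i$.
\end{proof}

\subsection{A Torelli theorem for $\bW$}

\begin{proposition}\label{propW}
Let $B$ be general and let $\Omega\subset B^\circ$ be a ball.
\begin{enumerate}
\item Let $(B',\Xi')$ be a ppav of dimension $h$ with $\Xi'$ smooth. Let $\sigma:\Omega\ra B'^\circ$ be an open embedding whose graph lies in an algebraic subvariety of dimension $h$ of $B\times B'$. If $\sigma^*\bW'_\bR\cong\bW_\bR|_\Omega$ as variations of Hodge structure, then $\sigma$ is the restriction of an isomorphism of ppav.
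\item Every automorphism of the variation $\bW_\bR|_\Omega$ acts on $G$ by a constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Shrink $\Omega$ so that $\Pi$ is injective on it. Using $\sigma$ and the given isomorphism, we regard the tensor $\Pi'$ of $B'$ as a second map $S^2T_\Omega\ra G$.

\medskip
{\bf (a) The tensors $\Pi$ and $\Pi'$ are proportional.}
This is a symmetrizer argument, as in \cite{Don83}. By Lemma \ref{lemsym} for $B'$, the tensors $u\otimes\Pi'(vw)-v\otimes\Pi'(uw)$ lie in $\Ker\kappa$. By Lemma \ref{lemkernel}, $\Pi'=\Pi\circ\lambda$, where $\lambda$ is an endomorphism of $S^2V$ with $u\lambda(vw)=v\lambda(uw)$ in $S^3V$. Hence $\lambda(vw)=v\lambda_1(w)$ for some endomorphism $\lambda_1$ of $V$. By symmetry, $\lambda_1$ is a scalar. So $\Pi'=\rho\Pi$ for a holomorphic function $\rho$. As $\Pi'\neq0$, we may assume that $\rho$ has no zeros. Put $r:=d\log\rho$.

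\medskip
{\bf (b) The map $\sigma$ is affine.}
The flat connections on $T_\Omega$ coming from $B'$ and from $B$ differ by a symmetric tensor $C(u,v)$. Comparing Lemma \ref{lemsym} for $B$ and for $B'$, and using the injectivity of $\Pi$, we obtain
\[
v\cdot\big(C(u,w)-r(u)w\big)=u\cdot\big(C(v,w)-r(v)w\big)
\]
in $S^2V$. Since $C$ is symmetric, it follows that
\begin{equation}\label{eqC}
C(u,w)=r(u)w+r(w)u.
\end{equation}
The flatness of the second connection now reads $\partial_u(r(w))=r(u)r(w)$. This says that $1/\rho$ is an affine function on $V$. The coefficients of $C$, and hence those of $r$, are algebraic over $\bC(B)$. If $1/\rho$ were not constant, it would therefore be algebraic over $\bC(B)$. This is impossible, because it would have infinitely many branches on $B$. So $\rho$ is constant and $C=0$.

In the situation of (2) we have shown that the automorphism multiplies $\Pi$ by a constant $\rho$. Its $\rho$-eigenspace is flat, so (2) follows from Lemma \ref{lemspan}.

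\medskip
{\bf (c) The lattices agree.}
Replacing the isomorphism in (1) by the unitary part of its polar decomposition, we may assume that it preserves the Hodge metrics. By (b) we can write $B=V/\Lambda$, $B'=V/\Lambda'$ and $\sigma(z)=z+t$. There is then a constant $k>0$ such that, for all $v$,
\begin{equation}\label{eqnorm}
\|\Pi(v^2)\|^2(z)=k\,\|\Pi'(v^2)\|^2(z+t).
\end{equation}
By real analytic continuation this holds on the complement of an analytic subset of $V$.

For $v\neq0$ let $\mu_v$ be the finite measure $|\eta_v|^2$, viewed as a measure on $B$ with support $\Xi$. Since $\Pi(v^2)=(\eta_v\boxtimes\eta_v)|_Y$, the function $\|\Pi(v^2)\|^2$ is, up to a fixed constant, the density of the convolution $\mu_v*\mu_v$. The Fourier coefficients $\hat\mu_v(\chi)$ are real because $\Xi$ is symmetric.

Suppose that $x\in B$ satisfies $\chi(x)=1$ for every character $\chi$ with $\hat\mu_v(\chi)\neq0$. Then translation by $x$ preserves $\mu_v$, hence $\Xi$, and so $x=0$. In particular, no nonzero translation of $B$ preserves $\mu_v*\mu_v$. By \eqref{eqnorm} we get $\Lambda'\subset\Lambda$, and in the same way $\Lambda\subset\Lambda'$.

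Taking Fourier coefficients in \eqref{eqnorm} now gives
\[
\chi(t)\,\hat\mu_v(\chi)^2=k\,\hat\mu'_v(\chi)^2.
\]
So $\chi(t)=1$ whenever $\hat\mu_v(\chi)\neq0$, and $t\in\Lambda$. Finally, $\hat\mu_v(1)$ is a fixed multiple of $H(v,v)$, where $H$ is the Hermitian form of the polarization. The two polarizations are therefore proportional. Being principal, they are equal.
\end{proof}

\section{The limit mixed Hodge structure along the boundary}\label{seclimit}

From now on $g\geq5$ and $h:=g-1$.

\subsection{Rank one degenerations}
Write
\[
\tau=\begin{pmatrix}\tau_0&{}^tb\\ b&\tau'\end{pmatrix},\qquad q:=e^{2\pi i\tau_0},\qquad y:=(\tau',b).
\]
Let $(B,\Xi)$ be the ppav with period matrix $\tau'$, and let $\vartheta$ be its theta function. The boundary is $q=0$. We work near a general point of it, so $\Xi$ is smooth and $b\in B^\circ$.

Denote the coordinates on $\bC^g=\bC\oplus\bC^h$ by $(z_0,z)$ and the first basis vector by $v_0$. The family of abelian varieties extends over $q=0$ (see \cite[Section 1]{Mum83}). Its total space has the coordinates $y$, $z$ and
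\[
X=q^{1/2}e^{2\pi iz_0},\qquad X'=q^{1/2}e^{-2\pi iz_0},\qquad XX'=q.
\]
In these coordinates,
\begin{equation}\label{eqtheta}
\theta=\sum_{n\in\bZ}X^{n(n+1)/2}X'^{\,n(n-1)/2}\,\vartheta(z+nb).
\end{equation}
The special fiber $A_0$ is reduced and has normal crossings along the copy $X=X'=0$ of $B$. By \eqref{eqtheta} the theta divisor is transverse to both strata of $A_0$. Its special fiber $\T_0$ is ample. The normalization of $\T_0$ is the blow-up of $B$ along $Y_b$, and its double locus is $\Xi$.

The monodromy of $\bK$ around $q=0$ is therefore unipotent, and its logarithm $N$ satisfies $N^2=0$. Let $\cK$ be the canonical extension of $\bK\otimes\cO$, and let $\oF\subset\cK$ be the extension of $F$ \cite{Sch73}. The fibers of $\cK$ along $q=0$ carry the limit mixed Hodge structures $\bK_{\lim}$, with $W_{g-2}=\Img N$ and $W_{g-1}=\Ker N$. Let $\cW\subset\cK$ be the flat subbundle defined by $\Ker N$, and let
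\[
\pi:\cK\lra\cQ:=\cK/\cW
\]
be the projection. The connections on $\cW$ and $\cQ$ have no pole.

Let $f$ be a meromorphic function on the total space with poles only along the theta divisor. Then $f\,\frac{dX}{X}\wedge dz$ is a relative logarithmic form on the complement of that divisor. Hence $[f]$ is a holomorphic section of $\cK$ (see \cite{Ste76}, \cite{SZ85}).

\subsection{The graded pieces}

\begin{proposition}\label{proplimit}
Locally along $q=0$ there are isomorphisms of variations of rational Hodge structure
\[
Gr_{g-2}\bK_{\lim}\cong\bK(B),\quad Gr_{g-1}\bK_{\lim}\cong\bW(-1),\quad Gr_g\bK_{\lim}\cong\bK(B)(-1).
\]
The last one can be chosen with the following property. If $f=\sum f_{mn}X^mX'^n$ is the expansion of a function as above along $B\setminus\Xi$, then
\begin{equation}\label{eqpi}
\pi[f]=\sum_{n\geq0}q^n[f_{nn}].
\end{equation}
\end{proposition}

\begin{proof}
Polarizable variations form a semisimple category, so we can compute in its Grothendieck group. Put $\bL:=\bQ(-1)$, and write $\langle Z\rangle$ for the alternating sum of the cohomology groups of $Z$. The weight spectral sequence \cite{Ste76} gives
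\[
\langle\T\rangle_{\lim}=\langle B\rangle+\bL\langle Y_b\rangle-(1+\bL)\langle\Xi\rangle.
\]
Let $H_k$ be the class of $H^*(B)/\Ker([\Xi]^k)$. By the Lefschetz theorems,
\[
\langle\Xi\rangle=H_1-(-1)^h\bK(B),\qquad\langle Y_b\rangle=H_2+(-1)^h\bW.
\]
Likewise, $\langle\T\rangle$ is the sum of $(-1)^h\bK$ and the class of $H^*(A)/\Ker[\T]$.

As a module for the Lefschetz operator, the graded limit of $H^*(A)$ is the tensor product of $H^*(B)$ with the graded limit for an elliptic curve acquiring a node. By the Clebsch--Gordan formula, the limit of $H^*(A)/\Ker[\T]$ has class
\[
\langle B\rangle+\bL H_2-(1+\bL)H_1.
\]
Subtracting, we find $\bK_{\lim}=\bL\bW+(1+\bL)\bK(B)$. Separating the weights gives the first assertion.

Integration over the vanishing circles of $XX'=q$ defines a flat map
\[
H^g(A\setminus\T)\lra H^h(B\setminus\Xi)(-1).
\]
It is given by the right side of \eqref{eqpi}, and it takes classes from $A$ to classes from $B$. At $q=0$ it is the residue along the double locus, which is a morphism of mixed Hodge structures. By the spectral sequence of nearby cycles, its cokernel embeds in $H^{g+1}(A_0\setminus\T_0)$. This group vanishes because $A_0\setminus\T_0$ is affine. We obtain a surjection $\bK_{\lim}\ra\bK(B)(-1)$, which by the first assertion induces an isomorphism on $Gr_g$.
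\end{proof}

Along $q=0$ we have $\oF\cap W_{g-2}=0$. So the restriction of $\pi$ to $\oF$ has image $F(B)$, and its kernel $\oF\cap\cW$ maps isomorphically to the bundle $G$ of Section \ref{secW}. We identify this kernel with $G$.

\begin{corollary}\label{corlog}
\begin{enumerate}
\item At a general point of $q=0$, the Kodaira--Spencer map of $\cK$ is injective on the logarithmic tangent space.
\item For a general ppav of dimension at least $4$, no nonzero element of $F$ is killed by the Kodaira--Spencer maps of all tangent vectors.
\end{enumerate}
\end{corollary}

\begin{proof}
Take a vector in the kernel in (1). Considering $Gr_g$, we see that its $\tau'$-component vanishes, by Proposition \ref{propinf} or Remark \ref{rkfour}. Considering $Gr_{g-1}$, we see that its $b$-component vanishes, by Lemma \ref{lemkernel}. It is thus a multiple of $q\partial_q$. This vector acts by a nonzero multiple of $N$, which does not preserve $\oF$. This proves (1).

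In dimension $4$, assertion (2) is part of Remark \ref{rkfour}. In higher dimension it suffices to check it at a general point of $q=0$, using logarithmic tangent vectors. An element of $\oF$ killed by $q\partial_q$ lies in $G$. If it is also killed by the $b$-directions, it is zero by Lemma \ref{lemkernel}.
\end{proof}

\subsection{The first order term}
The normal derivative of $\pi|_{\oF}$ along $q=0$ is the map
\[
\G:G\lra\bK(B)_\bC/F(B),\qquad s|_{q=0}\longmapsto q^{-1}\pi(s)|_{q=0},
\]
where $s$ is a section of $\oF$ whose restriction to $q=0$ lies in $G$.

\begin{lemma}\label{lemGamma}
Fix a general $B$ and let $b$ vary in a nonempty open set. The images of $\G$ span a space containing the even part of $Gr_F^{h-3}\bK(B)$. In particular, $\G\neq0$ at a general point.
\end{lemma}

\begin{proof}
Let $f$ be a second order theta function on $B$. Then
\[
s_f:=\sum_{k\in\bZ}X^{(k+1)^2}X'^{\,k^2}f\big(z+(k+\tfrac12)b\big)
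\]
is a second order theta function on the fibers: it is $q^{1/4}$ times a combination of the $\vartheta_\nu$ with $\nu_0=1$. By \eqref{eqtheta} and \eqref{eqpi},
\[
\pi\left[\frac{s_f}{\theta^2}\right]=-2q\left[\frac{f(z+\frac b2)\vartheta(z-b)+f(z-\frac b2)\vartheta(z+b)}{\vartheta(z)^3}\right]+O(q^2).
\]
The span of the products $f(z+\frac b2)\vartheta(z-b)$ does not change if we allow all $b\in\bC^h$. It is then invariant under the theta group of $3\Xi$, so it is all of $H^0(\cO_B(3\Xi))$. The numerators above therefore span the even theta functions of order $3$. The first assertion follows from Section \ref{subsecres}. The even part of $Gr_F^{h-3}\bK(B)$ is nonzero by Corollary \ref{corlog}(2).
\end{proof}

\begin{lemma}\label{lemlink}
Let $v\in\bC^h$. Along $q=0$ we have $\pi P(v^4)=P_B(v^4)$. Moreover, $NP(v^4)$ is a sum of covariant derivatives, taken in $\cW$ along $q=0$, of sections of $G$.
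\end{lemma}

\begin{proof}
The vector field $\partial_{v_0}=2\pi i(X\partial_X-X'\partial_{X'})$ is holomorphic and vanishes on $X=X'=0$. So the values of $P$ are holomorphic sections of $\oF$. Formula \eqref{eqpi} shows that, along $q=0$, we have $\pi P(v^4)=P_B(v^4)$, while $P(v^3v_0)$ and $P(v^2v_0^2)$ lie in $G$.

Now apply Lemma \ref{lemGM} with $w=v_0$. The vector field $v_0^2$ is a nonzero multiple of $q\partial_q$, and the fields $v^2$ and $vv_0$ are constant fields in the variables $y$.
\end{proof}

\section{Hodge correspondences near the boundary}\label{seclocal}

Let $M=\cA_g(4)$ be the moduli space of ppav with a level $4$ structure, and let $M^\circ\subset M$ be the locus of smooth theta divisors. Fix a smooth projective toroidal compactification $\oM$. Let $\Delta\subset\oM$ be the closure of the locus of rank one degenerations.

A \emph{Hodge correspondence} is a connected variety $T$ with two \'etale morphisms $p_1,p_2:T\ra M^\circ$ and an isomorphism of polarized real variations
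\[
\phi:p_1^*\bK_\bR\lra p_2^*\bK_\bR.
\]
It is \emph{integral} if $\phi$ identifies the lattices. It is \emph{trivial} if $p_1$ and $p_2$ induce the same map to $\cA_g$. A \emph{divisor over $T$} is a prime divisor on a smooth projective model of $T$ on which $p_1$ and $p_2$ are morphisms to $\oM$.

This section is devoted to the proof of

\begin{proposition}\label{proplocal}
Suppose that there is a divisor $E$ over $T$ such that $p_1(E)$ and $p_2(E)$ are both components of $\Delta$. Then $T$ is trivial.
\end{proposition}

We work near a general point of $E$. We lift $p_i$ to a map $(y_i,q_i)$ to the coordinates of Section \ref{seclimit}, and denote this lift again by $p_i$. Canonical extensions commute with pull-back when the monodromy is unipotent. So $\phi$ extends to an isomorphism $p_1^*\cK\cong p_2^*\cK$ respecting the connections and the Hodge and weight filtrations.

\subsection{Agreement on the boundary}
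Let $(B_i,b_i)$ be the pairs defined by $y_i|_E$. By Proposition \ref{proplimit}, we have isomorphisms of real variations on $E$
\[
\bK(B_1)\cong\bK(B_2),\qquad\bW(B_1,b_1)\cong\bW(B_2,b_2).
\]
By Proposition \ref{propinf} or Remark \ref{rkfour}, the first one shows that the differentials of the two rational maps $E\dashrightarrow\cA_h$ have the same kernel. So a component of a general fiber of one map is a component of a fiber of the other. Such a component is an algebraic variety of dimension $h$ which dominates both $B_1$ and $B_2$. Proposition \ref{propW}(1) applies to it and gives $(B_1,b_1)\cong(B_2,b_2)$.

Hence $y_1$ and $y_2$ are equivalent under $\Sp_{2h}(\bZ)\ltimes\bZ^{2h}$ at the general points of $E$. As this group is countable, a single element works. After changing the lift of $p_2$ we can therefore assume $y_1=y_2$ on $E$. In suitable local coordinates $(y,t)$ with $E=\{t=0\}$, we have
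\[
p_1=(y,\,t^e),\qquad p_2=(y+O(t),\,u\,t^{e'}),
\]
where $u$ is a unit. The restriction of $\phi$ to $E$ is now an automorphism $\phi_0$ of $\cK|_{q=0}$. It is flat on $\cW$ and on $\cQ$. By Proposition \ref{propW}(2) it acts on $G$ by a scalar $c$. This scalar is constant, being an eigenvalue of a flat endomorphism.

\subsection{Agreement in the normal direction}

\begin{lemma}\label{lemnormal}
We have $e=e'$ and $u|_E=1$.
\end{lemma}

\begin{proof}
Locally we can write $\oF=F'\oplus F''$, where $\pi$ embeds $F'$ as a subbundle of $\cQ$ and $\pi|_{F''}$ is divisible by $q$. The induced map $F''\ra\cQ/\pi(F')$ is $q\G+O(q^2)$. Since $\G\neq0$, the minors of $\pi|_{\oF}$ of size $\dim F(B)+1$ generate the ideal $(q)$. The isomorphism $\phi$ identifies the two pull-backs of $\pi|_{\oF}$, so $e=e'$. In particular $\phi_0$ commutes with $N$.

Comparing the coefficients of $t^e$ gives, on $E$,
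\[
\phi_0\circ\G=u\,\G\circ\phi_0=uc\,\G.
\]
Thus $uc$ is an eigenvalue of the flat automorphism $\phi_0$ of $\cQ$, and $u|_E$ is a constant $u_0$. By Lemma \ref{lemGamma}, $\phi_0$ acts by $u_0c$ on the even part of $Gr_F^{h-3}\bK(B)$. The Kodaira--Spencer maps send $F(B)$ into this space and commute with $\phi_0$. By Corollary \ref{corlog}(2), $\phi_0$ acts by $u_0c$ on $F(B)$ as well.

On the other hand, $\phi_0$ acts by $c$ on the sections of $G$, hence on their covariant derivatives in $\cW$. By Lemma \ref{lemlink} it acts by $c$ on $NP(v^4)$. It therefore acts by $c$ on $\pi P(v^4)=P_B(v^4)\in F(B)$. This vector is nonzero for some $v$, by Lemma \ref{lemgeneral}. So $u_0=1$.
\end{proof}

\subsection{Proof of Proposition \ref{proplocal}}
Put $\lambda:=\frac{1}{2\pi i}\log u$, choosing the branch that vanishes on $E$. Write the period map as $\exp(\tau_0N)\Psi(y,q)$, where $\Psi$ is a holomorphic map to a flag variety. On multivalued flat sections, $\phi$ is a real isometry commuting with $N$, and
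\begin{equation}\label{eqPsi}
\phi\cdot(\Psi\circ p_1)=\exp(\lambda N)\cdot(\Psi\circ p_2).
\end{equation}
Setting $t=0$, we see that $\phi$ is an automorphism of the real mixed Hodge structure $\bK_{\lim}$. It preserves Deligne's bigrading, and it acts by isometries on the polarized graded pieces. So its powers $\phi^n$ stay in a compact group.

We have $p_2=p_1\circ\sigma$, where $\sigma(y,t):=(y_2,\,te^{2\pi i\lambda/e})$. Suppose that $\sigma$ is not the identity. Then there are $k\geq1$ and $\xi(y)\not\equiv0$ such that
\[
(y_2-y,\ \lambda)=t^k\xi(y)+O(t^{k+1}).
\]
We view $\xi(y)$ as a logarithmic tangent vector at $(y,0)$. Equation \eqref{eqPsi} also holds for $\phi^n$ and $p_1\circ\sigma^n$, and for these $\xi$ is replaced by $n\xi$. Fix a general $y$. In local coordinates at $\Psi(y,0)$ we obtain
\[
\phi^n\Psi(y,t^e)=\Psi(y,t^e)+n\,t^k\zeta+O(t^{k+1}),
\]
where $\zeta$ is the image of $\xi(y)$ under the Kodaira--Spencer map. By Corollary \ref{corlog}(1), $\zeta\neq0$. The $k$-jets of the left side are bounded as $n\ra\infty$, a contradiction. So the lifts $p_1$ and $p_2$ agree on an open set, and $T$ is trivial.
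\qed

\section{Global Hodge correspondences}\label{secglobal}

We use Debarre's description \cite{Deb92} of the divisor $M\setminus M^\circ$: at a general point of any component, the singularities of $\T$ are one or two ordinary double points. By the Picard--Lefschetz formula, the logarithm of the unipotent part of the monodromy of $\bK$ around any divisor of $M$ has rank at most $2$. When $g$ is even this monodromy is unipotent.

\subsection{The lattice and the level $2$ structure}
By \cite[Section 1]{IW15}, the dual lattice $\bK^*$ is the cokernel of $j^*$, and $j_*$ is surjective. So $D:=(\bK^*/\bK)\otimes\bF_2$ is canonically the cokernel of
\[
[\T]\wedge\ :H^{g-1}(A,\bF_2)\lra H^{g+1}(A,\bF_2).
\]
It is a representation of $\Sp_{2g}(\bF_2)$, and the level structure trivializes it over $M^\circ$. Since $[\T]^2$ is divisible by $2$, the dual of $D$ contains $[\T]\wedge H^{g-3}(A,\bF_2)$, on which the group acts nontrivially. The group is simple, so it acts faithfully on $D$.

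\begin{lemma}\label{lemlevel}
Let $g=5$ or $6$. Let $T$ be a trivial integral Hodge correspondence such that $\phi$ induces the identity of $D$. Then $p_1$ and $p_2$ induce the same map to $\cA_g(2)$.
\end{lemma}

\begin{proof}
Let $A$ be very general. The Hodge isometries of $\bK(A)$ form a finite group $I$. They remain Hodge under parallel transport, so $I$ is normalized by the monodromy group of $\bK$ over the moduli stack. The elements of $\Sp_{2g}(\bF_2)$ that act on $D$ like an element of $I$ therefore form a normal subgroup $H$. The two level $2$ structures defined by $p_1$ and $p_2$ differ by an element of $H$. So it suffices to show that $H\neq\Sp_{2g}(\bF_2)$.

Suppose $g=6$. Siegel space is simply connected and $\Sp_{12}(\bZ)$ is generated by transvections. So the monodromy group is generated by conjugates of the local monodromies around $q=0$ and around the locus of singular theta divisors. These are unipotent. An element of $I$ commutes with a power of each of them, hence with each of them. So $H$ is central.

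Suppose $g=5$. By \cite[Theorem 0.1 and Section 6]{IW}, $\bK_\bQ$ is the sum of a $6$-dimensional space of Hodge classes and a simple Hodge structure of dimension $72$. An automorphism of order $31$ would be trivial on the first summand and would have no fixed vector in the second. This is impossible, since $30$ does not divide $72$. So $31$ does not divide the order of $I$, while it divides that of $\Sp_{10}(\bF_2)$.
\end{proof}

\subsection{The boundary is preserved}

\begin{proposition}\label{propglobal}
Every Hodge correspondence is trivial if $g\geq7$. Every integral Hodge correspondence is trivial if $g\geq5$.
\end{proposition}

\begin{proof}
Put $n:=1$ if $g\geq7$ and $n:=2$ if $g=5,6$. Then $\cA_{g-1}(n)$ is not uniruled. Indeed, $\cA_6$ has nonnegative Kodaira dimension \cite{DSS21}. The spaces $\cA_h$ for $h\geq7$ (by Freitag, Tai and Mumford), $\cA_4(2)$ and $\cA_5(2)$ are of general type; see \cite[Theorem 1.1]{Hul00}.

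Choose a divisor $E$ over $T$ such that $p_1(E)$ is a component of $\Delta$. Let $\Delta_n$ be the image of this component in the compactification of $\cA_g(n)$. It is birationally fibered over $\cA_{g-1}(n)$, and the general fiber is a Kummer variety \cite[Section 2]{Hul00}. Neither the base nor the fiber is uniruled, so $\Delta_n$ is not uniruled.

The valuation of $E$ restricts, via $p_2$, to a divisorial valuation of $\bC(M)$. So there is a smooth projective variety $M'$, with a birational morphism $M'\ra\oM$, on which $p_2$ maps $E$ dominantly to a divisor $E'$.

\medskip
{\bf The divisor $E'$ dominates $\Delta_n$.}
Let $x_1,x_2\in E$ lie over the same general point of $E'$. Near each $x_i$, the map $p_2$ has the form $(w,t_i)\mapsto(w,t_i^m)$, with the same $m$. The equation $t_1=t_2$ defines a local branch of the fiber product of $p_2$ with itself. Let $T'$ be the connected component of $T\times_{p_2,p_2}T$ that contains this branch away from $t_1=0$.

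Compose the two projections $T'\ra T$ with $p_1$. Together with the isomorphism $pr_2^*\phi^{-1}\circ pr_1^*\phi$, these two maps make $T'$ a Hodge correspondence. The locus $t_1=t_2=0$ defines a divisor over $T'$ which both maps send onto $p_1(E)$. By Proposition \ref{proplocal}, $T'$ is trivial.

If $T$ is integral, then $\phi$ induces a constant automorphism of $D$ on the connected variety $T$. So the isomorphism on $T'$ induces the identity of $D$, and Lemma \ref{lemlevel} applies when $n=2$. In both cases the two maps $T'\ra\cA_g(n)$ agree. By continuity, $x_1$ and $x_2$ have the same image in $\Delta_n$. Therefore $E\dashrightarrow\Delta_n$ factors through a generically finite map $E'\dashrightarrow\Delta_n$.

\medskip
{\bf The divisor $E'$ is a component of $\Delta$.}
By the previous step, $E'$ is not uniruled. By Abhyankar's lemma (\cite{Abh56}, \cite[VI.1.2]{Kol96}), every exceptional divisor over the smooth variety $\oM$ is ruled. So $E'$ is the strict transform of a divisor of $\oM$.

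A toroidal boundary divisor with torus rank $r\geq2$ is birationally fibered in tori of dimension $\binom{r+1}{2}-1>0$, so it is uniruled. A divisor of $M$ is excluded by its monodromy: along $E$, the logarithm of the monodromy of $p_2^*\bK_\bR\cong p_1^*\bK_\bR$ has rank $\dim\bK(B)\geq10$, by Proposition \ref{proplimit}. The only remaining possibility is that $p_2(E)$ is a component of $\Delta$. Proposition \ref{proplocal} now shows that $T$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
We pass from Hodge structures to variations as in \cite{Voi22}. Consider the triples $(m_1,m_2,\phi)$, where $m_1,m_2\in M^\circ$ and $\phi:\bK_{\bQ,m_1}\ra\bK_{\bQ,m_2}$ is an isomorphism of Hodge structures. By the theorem of Cattani, Deligne and Kaplan \cite{CDK95}, they form a countable union of algebraic varieties, each finite over $M^\circ\times M^\circ$. Integral isometries are Hodge classes of fixed self-intersection, so by the same theorem only finitely many of these varieties parametrize them.

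Let $T$ be one of these varieties, taken irreducible, and suppose that it dominates the first factor. Shrink $T$ so that it is smooth and immersed in $M^\circ\times M^\circ$. The two variations on $T$ are isomorphic. By Proposition \ref{propinf}, the differentials of the two projections have the same kernel, which must then be zero. So both projections are \'etale. After replacing $\phi$ by the unitary part $\phi(\phi^*\phi)^{-1/2}$ of its polar decomposition, $T$ becomes a Hodge correspondence. It is integral if $\phi$ was an integral isometry. By Proposition \ref{propglobal}, $T$ is trivial in both cases of the theorem.

Consequently, if $A'\not\cong A$, then $A$ lies in the image of one of the varieties that do not dominate the first factor. There are finitely many of these in case (1), and countably many in case (2).
\qed

\begin{thebibliography}{CDK95}

\bibitem[Abh56]{Abh56}
S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

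\bibitem[BL04]{BL04}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second ed., Springer, Berlin, 2004.

\bibitem[CDK95]{CDK95}
E.~Cattani, P.~Deligne, and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[CG80]{CG80}
J.~Carlson and P.~Griffiths, \emph{Infinitesimal variations of Hodge structure and the global Torelli problem}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff and Noordhoff, 1980, pp.~51--76.

\bibitem[Deb92]{Deb92}
O.~Debarre, \emph{Le lieu des vari\'et\'es ab\'eliennes dont le diviseur th\^eta est singulier a deux composantes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 687--707.

\bibitem[Del87]{Del87}
P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math., vol.~67, Birkh\"auser, 1987, pp.~1--19.

\bibitem[Don83]{Don83}
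R.~Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{50} (1983), 325--353.

\bibitem[Don92]{Don92}
R.~Donagi, \emph{The fibers of the Prym map}, Curves, Jacobians, and abelian varieties, Contemp. Math., vol.~136, Amer. Math. Soc., 1992, pp.~55--125.

\bibitem[DSS21]{DSS21}
M.~Dittmann, R.~Salvati Manni, and N.~R. Scheithauer, \emph{Harmonic theta series and the Kodaira dimension of $\cA_6$}, Algebra Number Theory \textbf{15} (2021), 271--285.

\bibitem[FS82]{FS82}
R.~Friedman and R.~Smith, \emph{The generic Torelli theorem for the Prym map}, Invent. Math. \textbf{67} (1982), 473--490.

\bibitem[Hul00]{Hul00}
K.~Hulek, \emph{Nef divisors on moduli spaces of abelian varieties}, Complex analysis and algebraic geometry, de Gruyter, Berlin, 2000, pp.~255--274; arXiv:alg-geom/9708016.

\bibitem[IS95]{IS95}
E.~Izadi and D.~van Straten, \emph{The intermediate Jacobians of the theta divisors of four-dimensional principally polarized abelian varieties}, J. Algebraic Geom. \textbf{4} (1995), 557--590.

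\bibitem[ITW17]{ITW17}
E.~Izadi, Cs.~Tam\'as, and J.~Wang, \emph{The primitive cohomology of the theta divisor of an abelian fivefold}, J. Algebraic Geom. \textbf{26} (2017), 107--175.

\bibitem[IW]{IW}
E.~Izadi and J.~Wang, \emph{The irreducible components of the primal cohomology of the theta divisor of an abelian fivefold}, arXiv:1510.00046.

\bibitem[IW15]{IW15}
E.~Izadi and J.~Wang, \emph{The primitive cohomology of theta divisors}, Hodge theory and classical algebraic geometry, Contemp. Math., vol.~647, Amer. Math. Soc., 2015, pp.~79--90.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[KW]{KW}
T.~Kr\"amer and R.~Weissauer, \emph{The symmetric square of the theta divisor in genus 4}, arXiv:1109.2249.

\bibitem[LZ]{LZ}
X.~Lin and S.~Zhang, \emph{Categorical Torelli and Fourier--Mukai partners of hypersurfaces}, arXiv:2611.05915.

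\bibitem[MM64]{MM64}
T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964), 668--684.

\bibitem[Mum83]{Mum83}
D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Algebraic geometry: open problems, Lecture Notes in Math., vol.~997, Springer, 1983, pp.~348--375.

\bibitem[Sch73]{Sch73}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Ste76]{Ste76}
J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1975/76), 229--257.

\bibitem[SZ85]{SZ85}
J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure. I}, Invent. Math. \textbf{80} (1985), 489--542.

\bibitem[Voi22]{Voi22}
C.~Voisin, \emph{Schiffer variations and the generic Torelli theorem for hypersurfaces}, Compos. Math. \textbf{158} (2022), 89--122.

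\end{thebibliography}
\end{document}
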